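\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\Im{\mathop{\rm Im}}
\def\Re{\mathop{\rm Re}}
\def\tr{\mathop{\rm tr}}
\def\qew{q_{\rm EW}}

\begin{document}

\begin{center}
{\Large\bf The $B\to\pi\pi/\pi K$ puzzles in baryon number violating
supersymmetry with arbitrary couplings and squark mixing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The baryon number violating couplings $\lambda''$ of supersymmetry have been
proposed as a common origin of the $B\to\pi\pi$ and $B\to\pi K$ anomalies. We
extend the analysis of tree-level squark exchange to all nine couplings and
arbitrary squark mass matrices, without factorizing the new amplitudes, and
find two obstructions. (i) The $b\to du\bar u$ coefficient is an exact linear
combination of two amplitudes that drive $n$--$\bar n$ oscillation and
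$pp\to K^+K^+$. For a Majorana gluino below 10 TeV, and barring accidental
cancellations, it is less than $10^{-3}$ of its standard model counterpart.
(ii) In the flavor SU(3) limit the $\pi K$ amplitudes obey an identity in
which the new couplings survive only through annihilation and quark-loop
topologies. With the measured CP asymmetry of $B_s\to K^+K^-$, it shows that
squark exchange smaller than the standard penguin does not remove the need for
a large non-factorizable absorptive amplitude.

\vskip 5pt\noindent
\texttt{Key Words:~~Charmless $B$ decays, $R$-parity violation, dinucleon decay}
\end{abstract}

\noindent{\bf Introduction:}~ Bhattacharyya, Chatterjee and Nandi (BCN)
\cite{bcn} argued that two products of baryon number violating,
$R$-parity violating (B-RPV) couplings, $\lambda''_{113}\lambda''^*_{112}$ and
$\lambda''_{123}\lambda''^*_{121}$, account for three anomalies in $B$
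physics. They used degenerate flavor-diagonal squarks at 300 GeV, naive
factorization, and an adjustable strong phase for the new amplitude. The three
anomalies now stand as follows.

($i$) {\em $B_s$ mixing}:~ The LHCb average $\phi_s=-0.041\pm0.017$
\cite{phis} agrees with the standard model (SM) value
$-2\beta_s\simeq-0.037$. We use it only as an input.

($ii$) {\em The $\pi K$ puzzle}:~ The direct asymmetries of
$B^+\to K^+\pi^0$ and $B_d\to K^+\pi^-$ differ by $0.110\pm0.012$
\cite{pdg}. They would be nearly equal if the color-allowed and
color-suppressed tree amplitudes, $T$ and $C$, had a common strong phase.

($iii$) {\em The $\pi\pi$ puzzle}:~ The ratio
$R_{\pi\pi}=2\,{\rm BR}(\pi^0\pi^0)/{\rm BR}(\pi^+\pi^-)=0.58\pm0.07$
\cite{pdg} remains well above what color suppression suggests.

Whether these data call for new physics is disputed. A fit in the SU(3) limit
fails at $4.1\sigma$ \cite{su3fit}, while one with SU(3) breaking and more
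free amplitudes succeeds \cite{fang}. Fits with new physics favor a
CP-violating electroweak penguin \cite{ewp}, and $R$-parity violating
solutions were also reported in QCD factorization \cite{ywl}. The closest
earlier study of $\pi K$ is Ref.~\cite{beaudry}. It fitted diquarks one at a
time, with $|C/T|=0.2$ and no new strong phases, and singled out a color
sextet rather than the triplets to which squarks belong. It is also well known
that $\Delta B=2$ processes bound $\lambda''_{112}$ \cite{goity}, as well as
single couplings multiplied by single mass insertions \cite{calibbi}.

These results leave open whether several couplings, several squarks and large
flavor mixing can together do what BCN intended. We treat that general case,
and under the conditions stated below the answer is negative. The new results
are Eq.~(\ref{lock}), with the bound (\ref{cdu}) that follows from it, and
Eq.~(\ref{master}), which holds for any $|C/T|$ and is not an expansion in the
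new couplings.

\vskip 8pt
\noindent{\bf $R$-parity violating couplings:}~ In the quark mass basis the
superpotential is
\begin{equation}
{\cal W}=\tfrac12\lambda''_{ijk}U^c_iD^c_jD^c_k,\qquad
\lambda''_{ijk}=-\lambda''_{ikj}.
\end{equation}
Let $u_i$ and $d_j$ be the Weyl fermions in $U^c_i$ and $D^c_j$. The scalar
diquark $[qq']_c=\epsilon_{abc}(q^aq'^b)$ is antisymmetric in flavor. The
scalars in $D^c_k$ and $U^c_i$ couple to
$J_k=\sum_{ij}\lambda''_{ijk}[u_id_j]$ and
$J'_i=\sum_{j<k}\lambda''_{ijk}[d_jd_k]$. Their conjugates couple to
$K_k=\sqrt2g_sT^A(d_k\tilde g^A)$ and $K'_i=\sqrt2g_sT^A(u_i\tilde g^A)$.
Denote by $\Delta^D$ and $\Delta^U$ the right-right blocks of the inverse
$6\times6$ squark mass-squared matrices. We use only that they are Hermitian.
Eliminating the squarks gives\footnote{The left-right blocks add gluino
vertices with left-handed quarks, which lead to different six-quark operators.
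They add no four-quark operator of order $\lambda''^2$.}
\begin{equation}
{\cal L}=J_k\Delta^D_{kl}J_l^\dagger+J'_i\Delta^U_{il}J'^\dagger_l
+\left(J_k\Delta^D_{kl}K_l+J'_i\Delta^U_{il}K'_l+{\rm h.c.}\right).
\label{leff}
\end{equation}
We draw four consequences.

($i$) {\em There are four charmless $b$-decay operators.} For
$\bar b\to\bar pq\bar q$, with $p=d,s$, define
\begin{equation}
Q^{pq}_\pm=(\bar b\gamma_\mu P_Lq)(\bar q\gamma^\mu P_Lp)
\pm(\bar b\gamma_\mu P_Lp)(\bar q\gamma^\mu P_Lq),
\end{equation}
and let a tilde denote $P_L\to P_R$. A Fierz transformation gives
$[qb][qp]^\dagger=-\frac12\widetilde Q^{pq}_-$. Hence
${\cal H}=\frac12\sum g_{pq}\widetilde Q_-^{pq}+{\rm h.c.}$, where, with
$d,s$ read as $1,2$ in the indices,
\begin{equation}
g_{pu}=\sum_{kl}\lambda''_{13k}\Delta^D_{kl}\lambda''^*_{1pl},\qquad
g_{pq}=\sum_{il}\lambda''_{i3q}\Delta^U_{il}\lambda''^*_{lpq}\quad(q=d,s).
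\label{g}
\end{equation}
Antisymmetry leaves $g_{du}$, $g_{ds}$, $g_{su}$ and $g_{sd}$. Only $g_{du}$
supplies the valence quarks of $B\to\pi\pi$.

($ii$) {\em The coefficient $g_{du}$ is tied to $\Delta B=2$ amplitudes.} By
Eq.~(\ref{leff}), the vertex $[ud_j](d_l\tilde g)$ has strength
$V_{jl}=\sum_k\lambda''_{1jk}\Delta^D_{kl}$. Conjugating Eq.~(\ref{g}) and
using hermiticity gives $g^*_{pu}=\sum_kV_{pk}\lambda''^*_{13k}$. The term
$k=3$, whose gluino vertex would contain a $b$ quark, is absent because
$\lambda''_{133}=0$. Therefore
\begin{equation}
g^*_{du}=\lambda''^*_{131}V_{11}+\lambda''^*_{132}V_{12},\qquad
g^*_{su}=\lambda''^*_{131}V_{21}+\lambda''^*_{132}V_{22}.
\label{lock}
\end{equation}
The vertex $V_{11}$ induces $n$--$\bar n$ oscillation and $V_{12}$ induces
$pp\to K^+K^+$. Couplings and mixing angles can be tuned to suppress both, but
any such tuning suppresses $g_{du}$ as well.

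($iii$) {\em Other squarks cannot cancel the $\Delta B=2$ operators.} Write
the gluino vertex as $\sqrt2g_s\tr(T^AG)\,\tilde g^A$, where $G$ is a color
matrix. Exchange of a Majorana gluino gives, up to an overall phase,
\begin{equation}
{\cal L}_{\Delta B=2}=\frac{g_s^2}{2M_{\tilde g}}
\left[\tr(GG)-\tfrac13(\tr G)^2\right].
\label{six}
\end{equation}
For the flavors $udd$ there is a single term, $G_a^b=V_{11}[ud]_ad^b$. Since
$(d^ad^b)$ is symmetric in color, Eq.~(\ref{six}) becomes
$(g_s^2V_{11}^2/3M_{\tilde g})([ud]d)^2$. For $uds$ there are three terms,
\begin{equation}
G_a^b=v_s[ud]_as^b+v_d[su]_ad^b+v_u[ds]_au^b,
\end{equation}
with $v_s=V_{12}$, $v_d=-V_{21}$ and
$v_u=\sum_i\lambda''_{i12}\Delta^U_{i1}$. Put $\Sigma=v_u^2+v_d^2+v_s^2$ and
$\Pi=v_uv_d+v_dv_s+v_sv_u$, and expand in color and spin components. Two of
the monomials have the following coefficients, up to a nonzero numerical
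factor common to each row:
\begin{center}
\begin{tabular}{c|c|c|c}
monomial & $\tr(GG)$ & $(\tr G)^2$ & $3\tr(GG)-(\tr G)^2$\\ \hline
$u^1_\uparrow u^1_\downarrow d^2_\uparrow d^2_\downarrow
 s^3_\uparrow s^3_\downarrow$ & $\Sigma$ & $\Sigma-\Pi$ & $2\Sigma+\Pi$\\[3pt]
$u^3_\uparrow u^3_\downarrow d^1_\uparrow d^2_\uparrow
 s^1_\downarrow s^2_\downarrow$ & $v_u^2+2v_dv_s$ &
 $(v_u-v_d)(v_u-v_s)$ & $2\Sigma+\Pi-2(v_d-v_s)^2$
\end{tabular}
\end{center}
Cyclic permutations of the flavors in the second row give two more. If the
operator vanishes, subtracting the rows gives $v_u=v_d=v_s$, and the first row
then reads $9v_s^2=0$. So the operator is nonzero whenever $V_{12}\neq0$, for
all complex $v_u$ and $v_d$.

($iv$) {\em The $b\to s$ coefficients can escape.} An unmixed stop with
couplings $\lambda''_{312}$ and $\lambda''_{313}$ gives an arbitrary $g_{sd}$
with $V_{jl}=v_u=0$. The single coupling $\lambda''_{123}$, combined with
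$\tilde s$--$\tilde b$ mixing, gives $g_{su}=-|\lambda''_{123}|^2\Delta^D_{23}$.
Its only light-quark gluino vertex is $V_{22}$. The resulting six-quark
operator has four strange quarks and cannot cause dinucleon decay without
additional weak interactions \cite{hyperon}. The $\pi K$ puzzle therefore
needs a separate argument.

\vskip 8pt
\noindent{\bf B-RPV contributions to observables:}~ The SM current-current
Hamiltonian is $\sqrt2G_F\lambda_u^p(z_+Q_+^{pu}+z_-Q_-^{pu})$, with
$\lambda_u^p=V_{ub}^*V_{up}$ and $z_\pm(M_W)\simeq1$. QCD conserves parity. It
thus renormalizes $\widetilde Q_-$ and $Q_-$ alike, and for two pseudoscalars
$\langle PP|\widetilde Q_-|B\rangle=-\langle PP|Q_-|B\rangle$ \cite{kagan}.
Squark exchange is then equivalent to adding
$\sqrt2G_F|\lambda_u^p|z_-c_{pq}Q_-^{pq}$, with
\begin{equation}
c_{pq}=-\frac{g_{pq}}{2\sqrt2\,G_F|\lambda_u^p|\,z_-},
\label{c}
\end{equation}
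together with the QCD penguins generated by running. In particular, the new
tree amplitude has the strong phase of an SM matrix element. It cannot be
chosen independently, as was done in Ref.~\cite{bcn}.

All the new $b\to d$ operators have $\Delta I=\frac12$, because $[ud]$ is an
isoscalar. This property of $Q_-$ is familiar from kaon decays \cite{gl}. The
amplitude for $B^+\to\pi^+\pi^0$ is therefore unchanged, and the shifts of
$A(\pi^+\pi^-)$ and $\sqrt2A(\pi^0\pi^0)$ have equal magnitude.

For $b\to s$ we take $V_{tb}^*V_{ts}$ real and negative and write
$\gamma=\arg\lambda_u^s$, which is the unitarity triangle angle minus
$\beta_s$. We treat electroweak penguins as in Refs.~\cite{nr,gpy}: only
$Q_9$ and $Q_{10}$ are kept, and these are combinations of $Q_\pm^{su}$ and
isoscalar operators. Since $Q_-^{su}+Q_-^{sd}$ is also an isoscalar, the full
Hamiltonian acts on $B\to\pi K$ as
\begin{equation}
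{\cal H}={\cal H}_0+\sqrt2G_F|\lambda_u^s|
\left[(e^{i\gamma}-\qew)z_+Q_+^{su}+w\,z_-Q_-^{su}\right],\qquad
w=e^{i\gamma}+\qew'+c_{su}-c_{sd}.
\label{ham}
\end{equation}
Here $\qew$ and $\qew'$ are real SM constants. The isoscalar part ${\cal H}_0$
is left arbitrary, so it may include new $b\to sc\bar c$ operators and gluino
penguins. Isospin-violating superpartner loops are neglected, as in
Ref.~\cite{bcn}. All B-RPV isospin violation is thus contained in one complex
number, $w$. For the degenerate spectrum of BCN, $c_{su}=c_{sd}$ and $w$ keeps
its SM value.

Define
\[
a_1=A(K^0\pi^+),\quad a_2=-\sqrt2A(K^+\pi^0),\quad
a_3=-A(K^+\pi^-),\quad a_4=\sqrt2A(K^0\pi^0).
\]
An isoscalar operator contributes equally to all four. In the SU(3) limit, an
operator with the flavors $(\bar bu)(\bar us)$ contributes \cite{ghlr}
\begin{equation}
(a_1,a_2,a_3,a_4)=(P+A,\;P+T+C+A,\;P+T,\;P-C).
\label{topo}
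\end{equation}
The letters are coefficients of SU(3) invariants, so no factorization is
implied. Interchanging the fields $u$ and $s$ interchanges $T$ with $C$, and
the annihilation term $A$ with the exchange term $E$. Hence $Q_\pm$ have
$T=\pm C\equiv t_\pm$ and $A=\pm E\equiv x_\pm$, where we absorb
$\sqrt2G_F|\lambda_u^s|z_\pm$ into the amplitudes. Equations (\ref{ham}) and
(\ref{topo}) give
\begin{equation}
a_2-a_1=a_3-a_4=N\equiv2t_+(e^{i\gamma}-\qew),\qquad
a_3-a_1=\tfrac12(1-\varepsilon)N+w\,t,
\label{diff}
\end{equation}
with $t=t_--x_-$ and $\varepsilon=x_+/t_+$. The CP-conjugate amplitudes
$\bar a_f$ follow from $\gamma\to-\gamma$ and $w\to w^*$. The first relation is
that of Neubert and Rosner \cite{nr}, which B-RPV leaves intact.

We now eliminate $w$. Choose the overall strong phase so that $t$ is real and
$2t_+=r_ce^{-i\omega}$, with $r_c>0$ and $|\omega|\le90^\circ$. Apart from
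annihilation, $\omega$ is the phase of the SM ratio $(T-C)/(T+C)$. Put
$\sigma=r_c\sin\gamma$ and $\kappa=r_c(\cos\gamma-\qew)$. Split each amplitude
into CP-even and CP-odd parts, $a_f=e_f+io_f$ and $\bar a_f=e_f-io_f$. The term
$wt$ adds the real numbers $t\Re w$ to $e_3-e_1$ and $t\Im w$ to $o_3-o_1$. It
drops out of the imaginary parts:
\begin{equation}
\Im(e_3-e_1)=-\tfrac12\kappa s_\omega,\qquad
\Im(o_3-o_1)=-\tfrac12\sigma s_\omega,\qquad
s_\omega=\sin\omega+\Im(\varepsilon e^{-i\omega}).
\label{imag}
\end{equation}

The CP-averaged rates and the direct asymmetries satisfy
\begin{equation}
\Gamma_f=|e_f|^2+|o_f|^2,\qquad \Gamma_f{\cal A}_f=2\Im(e_f^*o_f),
\label{obs}
\end{equation}
and we use units in which $\Gamma_1=1$. Let $\theta=\arg(\bar a_3/a_3)$ and
$k=(1-{\cal A}_3^2)^{1/2}$. From
$\bar a_3a_3^*=\Gamma_3ke^{i\theta}=|e_3|^2-|o_3|^2-2i\Re(e_3^*o_3)$ we obtain
\begin{equation}
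|e_3|^2=\tfrac12\Gamma_3(1+k\cos\theta),\qquad
o_3=e_3\,\frac{i{\cal A}_3-k\sin\theta}{1+k\cos\theta}.
\label{e3}
\end{equation}
Writing $e_3=\xi+i\eta$ and inserting this in Eq.~(\ref{imag}) gives the
identity
\begin{equation}
F\equiv\frac{{\cal A}_3\,\xi-k\,\eta\sin\theta}{1+k\cos\theta}
+\frac{\sigma}{2}\sin\omega=\rho,\qquad
\rho\equiv\Im o_1-\frac{\sigma}{2}\Im(\varepsilon e^{-i\omega}).
\label{master}
\end{equation}

The remainder $\rho$ consists of annihilation and quark-loop terms only. To
see this, let $y$ be the contribution of $Q_-^{su}$ to $a_1$, which is of the
type $P+A$. Its contribution to $a_3$ is $y+t$. By isospin reflection,
$Q_-^{sd}$ contributes $y+t$ to $a_1$. As $t$ is real, these two operators
shift $\rho$ by $\Im(c_{su}+c_{sd})\Im y$. The SM and the remaining isoscalar
operators reach $a_1$ only through $P$ and $A$.

When $\Im o_1$ and $\varepsilon$ are neglected, $\eta$ follows from the charged
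modes. Set $e_1e^{i\omega}=X+iY$ and $o_1=Z$, with $X,Y,Z$ real. Equations
(\ref{diff})--(\ref{obs}) yield
\begin{equation}
\begin{gathered}
\Gamma_2-1=\kappa^2+\sigma^2+2\kappa X+2\sigma Z\cos\omega,\qquad
\Gamma_2{\cal A}_2-{\cal A}_1=-2\sigma Y+2\kappa Z\sin\omega,\\
X^2+Y^2+Z^2=1,\qquad
\eta=Y\cos\omega-\left(X+\tfrac12\kappa\right)\sin\omega .
\end{gathered}
\label{charged}
\end{equation}
The condition $F=0$ is then a relation between observables and the SM
parameters $\omega$, $\sigma$ and $\kappa$. It contains no $\lambda''$, no
squark parameter, and no assumption about $|C/T|$.

\vskip 8pt
\noindent{\bf Numerical inputs:}~ From Ref.~\cite{pdg}, the branching ratios
of $K^0\pi^+$, $K^+\pi^0$, $K^+\pi^-$ and $\pi^+\pi^0$ are $23.9(6)$,
$13.2(4)$, $20.0(4)$ and $5.31(26)$ in units of $10^{-6}$, and
$\tau_{B^+}/\tau_{B_d}=1.076$. Thus $\Gamma_2=1.105\pm0.043$ and
$\Gamma_3=0.900\pm0.029$. The asymmetries are
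\begin{equation}
{\cal A}_1=-0.003\pm0.015,\quad {\cal A}_2=0.027\pm0.012,\quad
{\cal A}_3=-0.0831\pm0.0031 .
\end{equation}
Because B-RPV does not affect $B^+\to\pi^+\pi^0$, the usual normalization
\cite{nr} applies:
\begin{equation}
r_c=\sqrt2\,\frac{|V_{us}|f_K}{|V_{ud}|f_\pi}
\left[\frac{{\rm BR}(\pi^+\pi^0)}{{\rm BR}(K^0\pi^+)}\right]^{1/2}=0.184 .
\end{equation}
We assign it a 20\% error for SU(3) breaking. With
$\gamma=66.4^\circ-\beta_s=65.3^\circ$ and $\qew=0.69(1\pm0.3)$ \cite{malami},
we have $\sigma=0.167\pm0.034$ and $\kappa=-0.050\pm0.040$.

The angle $\theta$ also appears in isospin analyses of $\pi K$ \cite{fjmv}. We
take it from $B_s\to K^+K^-$, which differs from $B_d\to K^+\pi^-$ by the
spectator quark and by annihilation terms \cite{fleischer}. LHCb finds
$S_{KK}=0.139\pm0.032$, $C_{KK}=0.172\pm0.031$ and
$A^{\Delta\Gamma}_{KK}=-0.897\pm0.087$ \cite{kk}. The last of these selects the
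branch near zero. If $b\to c\bar cs$ carries no appreciable new phase,
\begin{equation}
\theta=\arcsin\frac{S_{KK}}{\sqrt{1-C_{KK}^2}}+\phi_s+2\beta_s
=0.138\pm0.037 ,
\label{theta}
\end{equation}
whatever the new contribution to $B_s$ mixing. The values of $\ln|\bar a/a|$
in the two modes differ by $0.09$, and we take this as an estimate of the
additional error in transferring $\theta$.

Naive factorization gives $\omega=0$. The central
next-to-next-to-leading order values of QCD factorization,
$T\propto1.000+0.011i$ and $C\propto0.240-0.077i$ \cite{bhl}, give
$\omega\simeq10^\circ$.

For a six-quark operator with coefficient $C_6$ we use \cite{goity,calibbi}
\begin{equation}
\tau_{n\bar n}^{-1}=|C_6|\Lambda^6,\qquad
\tau_{pp\to KK}^{-1}=\frac{9\,n_N}{32\pi m_N^2}\,|C_6|^2\Lambda^{10},\qquad
n_N=0.25~{\rm fm}^{-3}.
\label{life}
\end{equation}
The limits are $\tau_{n\bar n}>4.7\times10^8$~s and
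$\tau_{pp\to KK}>1.7\times10^{32}$~yr \cite{sk}. Ref.~\cite{calibbi} takes
$\Lambda=250$ and $150$ MeV respectively. We take $\Lambda=100$ MeV in both,
which weakens the bounds and allows for the running of the operators. As in
Ref.~\cite{bcn}, perturbativity is taken to mean $|\lambda''|\le1.25$.

\vskip 8pt
\noindent{\bf Results:}~ The numerical conclusions rest on two further
conditions.

($i$) For $\pi\pi$: the gluino is a Majorana fermion, and distinct
contributions to the $\Delta B=2$ hadronic amplitudes do not cancel
accidentally.

($ii$) For $\pi K$: the dominant penguin keeps its SM sign relative to $T+C$,
so that $X<0$ and $\xi<0$. Reversing it would take a new amplitude larger than
the SM penguin.

We begin with $\pi\pi$. Equation (\ref{life}) gives
$|C_6|<1.4\times10^{-27}~{\rm GeV}^{-5}$ from $n$--$\bar n$ oscillation and
$|C_6|<7.9\times10^{-26}~{\rm GeV}^{-5}$ from dinucleon decay. With
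$C_6=g_s^2V^2/3M_{\tilde g}$, $g_s^2\simeq1$ and $M_{\tilde g}=10$ TeV,
\begin{equation}
|V_{11}|<6.5\times10^{-12}~{\rm GeV}^{-2},\qquad
|V_{12}|<4.9\times10^{-11}~{\rm GeV}^{-2}.
\label{V}
\end{equation}
Running down to $M_W$ multiplies $g_{du}$ by
$[\alpha_s(M_W)/\alpha_s(\tilde m)]^{4/7}$, which is below $1.4$ for squark
masses up to 10 TeV. Since
$2\sqrt2G_F|\lambda_u^d|=1.2\times10^{-7}~{\rm GeV}^{-2}$, Eqs.~(\ref{lock})
and (\ref{c}) imply
\begin{equation}
|c_{du}|<10^{-3}\left(\frac{M_{\tilde g}}{10~{\rm TeV}}\right)^{1/2}
\label{cdu}
\end{equation}
for every pattern of couplings and squark mixing.

Suppose the SM $Q_-$ term were as large as the whole $\pi^+\pi^-$ amplitude,
which is more than twice its factorized size. Even then
\[
|\delta R_{\pi\pi}|\le2\sqrt{R_{\pi\pi}}\,\bigl(1+\sqrt{R_{\pi\pi}}\bigr)
|c_{du}|<0.003
\]
to first order in $c_{du}$, for $M_{\tilde g}\le10$ TeV. A shift of $0.3$ would
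need a gluino of about $10^8$ GeV or more, or a cancellation to one part in
$10^4$. For the BCN spectrum, Eq.~(\ref{V}) reduces to the known type of bound,
$|\lambda''_{112}|<5\times10^{-6}$, and removes both of their products.

We turn to $\pi K$. At the central inputs, the solution of
Eq.~(\ref{charged}) with $X<0$ is
\begin{equation}
X\simeq-0.99,\qquad Y\simeq-0.098+0.022\tan\omega,\qquad
Z\simeq-0.075/\cos\omega .
\end{equation}
The error on $Y$ is $0.060$ from the two asymmetries, $0.020$ from $r_c$, and
$0.10|\tan\omega|$ from $\kappa$ and $\Gamma_2$. This gives
$\delta\eta\simeq0.07$ for $|\omega|\le20^\circ$. Table~1 lists $\eta$ and $F$.

Since $F$ contains the product of two uncertain quantities, a linearized error
would overstate the significance of $F\ne0$. We instead solve $F=0$, that is
\begin{equation}
k\,\eta\sin\theta=|{\cal A}_3\,\xi|+\tfrac12\sigma(1+k\cos\theta)\sin\omega ,
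\label{solve}
\end{equation}
for $\theta$, with $\xi$ from Eq.~(\ref{e3}) and $\eta$ anywhere within
$2\,\delta\eta$ of its central value. The solution nearest to the measurement
occurs at the largest allowed $|\eta|$.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{l|rrrr}
$\omega$ & $-10^\circ$ & $0^\circ$ & $10^\circ$ & $20^\circ$\\ \hline
$\eta$ \ $(\pm0.07)$ & $-0.28$ & $-0.10$ & $0.08$ & $0.26$\\
$F$ at central inputs & $0.042$ & $0.046$ & $0.048$ & $0.048$\\
nearest $\theta$ with $F=0$ & $-0.10$ & $-0.32$ & $0.47$ & $0.32$
\end{tabular}
\caption{\small\em Test of Eq.~(\ref{master}). No entry depends on the B-RPV
couplings. The last row is to be compared with
$\theta=0.14\pm0.04\,({\rm exp})\pm0.09\,({\rm transfer})$.}
\end{center}
\end{table}

For the factorization values $\omega=0$ and $10^\circ$, the required $\theta$
misses the measured one by $0.46$ and $0.33$, even after $\eta$ has been moved
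by two standard deviations. The reason is visible in Eq.~(\ref{solve}). A large
$\Im c_{su}$ can turn a small strong phase into the observed ${\cal A}_3$, but
it then also produces a large $\theta$. Neither ${\cal A}_1$ nor $\theta$ was
among the constraints of Ref.~\cite{bcn}. At the ends of the table the gap is
only about twice the uncertainty of $\theta$, and we claim no exclusion beyond
them.

The alternative is $\rho\simeq0.046\simeq0.28\,\sigma$. (Feeding this value
back into the determination of $\eta$ changes $F$ by about $0.001$.) It means
an absorptive annihilation or loop amplitude of more than a quarter of the
CP-odd tree amplitude. For comparison, the perturbative up--charm penguin
difference is below 2\% of $T$ \cite{fang}, and
${\rm BR}(B_d\to K^+K^-)\simeq8\times10^{-8}$ \cite{pdg} corresponds to an
annihilation amplitude of 9\% of $T+C$. So the data require a large $\omega$ or
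a large $\rho$, with squark exchange just as without it.

The obstruction comes from the flavor antisymmetry of $\lambda''$, which leaves
$N$ unchanged. At $\omega=0$ the measured $\theta$ gives $F=0$ for
$\eta\simeq0.49$. Equation (\ref{charged}) would return this value if a new
CP-odd contribution to $N$ changed $\sigma$ to about $-0.03$. That is the
electroweak penguin solution of Ref.~\cite{ewp}, and tree-level $\lambda''$
exchange cannot imitate it in the SU(3) limit.

\vskip 8pt
\noindent{\bf Conclusions:}~ We have replaced a scan over two products of
couplings by two identities that cover all nine couplings and all squark mass
matrices. The first ties the tree-level $B\to\pi\pi$ operator to nuclear
stability and leaves it at least a hundred times too small to explain
$R_{\pi\pi}$. The second shows that squark exchange does not reconcile the
$\pi K$ data with the strong phases of factorization. The first conclusion has
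a wide margin. The second relies on SU(3) and on the transfer of $\theta$ from
$B_s\to K^+K^-$. Our arguments do not cover Dirac gauginos or loop and
annihilation effects of other operators in $\pi\pi$, a reversed penguin in
$\pi K$, or lepton number violating couplings.

One possibility within Eq.~(\ref{master}) remains open and can be tested. Large
B-RPV couplings might themselves generate $\Im o_1\simeq0.046$ through
rescattering. By Eq.~(\ref{obs}), this alone would give
${\cal A}_1\simeq-0.09$. Agreement with the measured value then needs
$\Im e_1\Re o_1\simeq-0.045$, and hence $|\Re o_1|\gtrsim0.1$ over the range of
Table~1. After a change of spectator, this implies a mixing-induced asymmetry
of magnitude $0.2$ or more in $B_s\to K^0\bar K^0$, where the SM predicts
almost none.

\end{document}
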